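\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Volumes of strata of infinite area]{Renormalized Masur--Veech volumes of strata of $d$-differentials of infinite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-differential with a pole of order at least $d$ has infinite area, so the Masur--Veech construction assigns no volume to its stratum. We replace the area by its finite part, which is a Hermitian form in period coordinates. The resulting volume form has in general a non-integrable pole along a real hypersurface, and we regularize it by a Gaussian damping. We prove that the regularized volumes converge. Their limit is, up to the usual constant, the top self-intersection number of the tautological line bundle on the incidence variety compactification. This holds in every genus, for all strata in which no order is divisible by $d$ and for residueless Abelian differentials with a single zero.
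\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statements of the main results}
Fix integers $d\geq1$, $g\geq 0$, $n\geq1$ with $2g-2+n>0$, and a vector $\kappa=(k_1,\dots,k_n)\in\Z^n$ of sum $d(2g-2)$. We put no lower bound on the $k_i$. The stratum $\Omega^d\Mod_{g,n}(\kappa)$ parametrizes smooth pointed curves $(C,x_1,\dots,x_n)$ with a meromorphic $d$-differential $q$ of divisor $\sum k_ix_i$. Throughout the paper, $\Omega$ is a non-empty space of one of the following two types.
\begin{itemize}
\item[(I)] $d\geq2$, no $k_i$ is divisible by $d$, and $\Omega=\Omega^d\Mod_{g,n}(\kappa)$.
\item[(II)] $d=1$, $g\geq1$, $k_1\geq0$, $k_i\leq-2$ for $i\geq2$, and $\Omega\subset\Omega^1\Mod_{g,n}(\kappa)$ is the locus where all residues vanish. For $n\leq 2$ this is the whole stratum.
\end{itemize}
Set $\Pb\Omega:=\Omega/\C^*$ and $m:=\dim\Omega$. Thus $m=2g-2+n$ in case (I), and $m=2g$ in case (II). All integrals and intersection numbers are taken in the orbifold sense.

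The area $\int_C|q|^{2/d}$ is infinite as soon as some $k_i\leq -d$. Remove from $C$ a coordinate disc of radius $\varrho$ about each such pole, and expand the remaining area in powers of $\varrho$. We call the constant term $A(q)$ the {\em renormalized area} of $q$. It does not depend on the coordinates, and in period coordinates it is a non-degenerate Hermitian form $h$ (Lemma~\ref{lm:area}). With $\ii=\sqrt{-1}$ and $\ddc=\frac{\ii}{2\pi}\partial\bar\partial$, consider on $\Pb\Omega$ the form
\begin{equation}\label{eq:dvol}
d\vol:=\frac{\pi^m}{m!}\,\bigl(\ddc\log|A|\bigr)^{m-1}.
\end{equation}
If all $k_i>-d$, this is the Masur--Veech volume form, up to sign and normalization. In general $A$ takes both signs, and $d\vol$ has a pole of order $m$ along the real hypersurface $\{A=0\}$. Its integral then diverges on both sides of this hypersurface.

To regularize the integral we need to measure the size of a differential. Put $b:=\max(d,|k_1|,\dots,|k_n|)$, and let $\ol\Hc$ be the vector bundle over $\ol\Mod_{g,n}$ with fibers $H^0(C,\omega_C^{\otimes d}(b\sum x_i))$. A smooth Hermitian metric on $\ol\Hc$ will be called {\em split} if it has the following property: whenever $q$ vanishes identically on some components of a stable curve, $\|q\|$ does not change as these pointed components vary in moduli. Split metrics exist (Lemma~\ref{lm:split:exist}). Choose one, set $\rho(q):=\|q\|^{2/d}$, and define for $0<\eps\leq1$
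\begin{equation}\label{eq:vol:eps}
\vol_\eps(\Pb\Omega):=\int_{\Pb\Omega}\Bigl(\frac{A}{A+\ii\eps\rho}\Bigr)^m d\vol .
\end{equation}
The integrand is smooth on all of $\Pb\Omega$.

The closure $\Pb\ol\Omega$ of $\Pb\Omega$ in $\Pb\ol\Hc$ is the {\em incidence variety compactification} (see \cite{BCGGM1,BCGGM2}). Let $\zeta$ be the first Chern class of its tautological line bundle $\Oc(-1)$. We will prove

\begin{Theorem}\label{th:main}
Let $\Omega$ be of type {\rm(I)} or {\rm(II)}, and let $\rho$ be given by any split metric.
\begin{itemize}
\item[(i)] The integral \eqref{eq:vol:eps} converges absolutely.
\item[(ii)] There is $\delta>0$ such that, as $\eps\to0$,
\begin{equation}\label{eq:main}
\vol_\eps(\Pb\Omega)=\frac{\pi^m}{m!}\cdot\Bigl(\frac{-1}{d}\Bigr)^{m-1}\int_{\Pb\ol\Omega}\zeta^{m-1}+O(\eps^\delta).
\end{equation}
In particular, the limit $\vol_\ren(\Pb\Omega):=\lim_{\eps\to0}\vol_\eps(\Pb\Omega)$ exists, is independent of the split metric, and is a rational multiple of $\pi^m$.
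\item[(iii)] If all $k_i>-d$, or if $h$ is definite, then $\int_{\Pb\Omega}d\vol$ converges absolutely and equals $\vol_\ren(\Pb\Omega)$.
\end{itemize}
\end{Theorem}

We call $\vol_\ren(\Pb\Omega)$ the {\em renormalized volume} of $\Pb\Omega$. Our second result evaluates it on two infinite families.

\begin{Theorem}\label{th:values}\hfill
\begin{itemize}
\item[(a)] Let $\Omega$ be of type {\rm(I)} with $g=0$ and $k_1,\dots,k_{n-1}>0$. Thus $\Omega$ consists of polynomial $d$-differentials of degree $k:=k_1+\dots+k_{n-1}$ on $\C$. Then
\[
\vol_\ren(\Pb\Omega)=\frac{\pi^{n-2}}{(n-2)!}\Bigl(1+\frac kd\Bigr)^{n-3}.
\]
\item[(b)] Let $\Omega$ be of type {\rm(I)} or {\rm(II)} with $g=1$ and $\kappa=(k,-k)$, where $k>d$. Then
\[
\vol_\ren(\Pb\Omega)=\frac{\pi^2}{48}\Bigl(\frac kd-1\Bigr)(k^2-1).
\]
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rk:main}\hfill
\begin{itemize}
\item[$\bullet$] Up to a constant, a Masur--Veech volume is the integral of $e^{-A}$ over $\Omega$ against the Lebesgue measure of period coordinates. By Lemma~\ref{lm:fiber}, $\vol_\eps$ is, up to a constant, the integral of $e^{\ii A-\eps\rho}$ against the same measure, taken first along the $\C^*$-orbits. So $\vol_\ren$ is the Fresnel integral that replaces the Gaussian one when $A$ changes sign.
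\item[$\bullet$] The non-degeneracy of $h$ is essential to our method. We do not treat strata with relative periods or free residues, such as strata of Abelian differentials with several zeros or with simple poles.
\end{itemize}
\end{Remark}

\subsection{Motivations and related works}
For differentials of finite area, the relation between volumes and intersection numbers is well established. Veech~\cite{Vee93} used the area as a Hermitian form to build volume forms on moduli spaces of flat surfaces. The equality of the volume with a top self-intersection number appears in \cite{KN18} in genus $0$, in \cite{Sau18} for minimal strata, in \cite{CMS23} for quadratic differentials with odd orders, and in \cite{Sau20,Ng22} for general $d$. Its analytic foundation is a theorem of Costantini--M\"oller--Zachhuber~\cite{CMZ24} and Nguyen~\cite{Ng22}: the curvature of the area metric computes the Chern numbers of $\Oc(-1)$. The finite area case of Theorem~\ref{th:main}~(iii) is this known result. For holomorphic Abelian differentials with several zeros, see \cite{CMSZ20}.

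Much less is known when the area is infinite. Chen and Mullane list the search for volumes of strata of meromorphic differentials among the open problems of their survey \cite[\textsection3]{CM26}. The relevant intersection numbers still make sense. For instance, top powers of $\zeta$ on meromorphic strata enter the Euler characteristic formula of \cite{CMZ22}. The closest work we know of is that of Sauvaget~\cite{Sau25}, who uses intersection numbers to define {\em virtual} volumes of strata of Abelian differentials with simple poles. Theorem~\ref{th:main} solves the problem for the spaces (I) and (II), with poles of arbitrary order. The volume is defined by integrating the Lebesgue measure of period coordinates over the stratum itself, and its equality with an intersection number is then a theorem.

For a quadratic form on a vector space, the regularization $(A+\ii0)^{-m}$ is classical \cite{GS64}. On a stratum the difficulty lies at the boundary. There $A/\rho$ can be unbounded, and it can also vanish along an entire boundary divisor. Estimates of absolute values, as in \cite{CMZ24,Ng22}, cannot be uniform in $\eps$, so one has to exploit cancellation. Near the boundary, the differential on each component of a stable curve scales by a monomial in the local parameters, and $\Oc(-1)$ only sees the components with the largest monomial. We use these monomials to cover the stratum by boxes on which $A$ is exactly quadratic. We then show that on each box the damping changes the Chern--Weil integrand by an oscillatory term whose integral is a positive power of $\eps$.

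We rely on the multi-scale compactification of \cite{BCGGM3,CMZ22,CMZ24}. Our expansions of periods are of the kind found in \cite{Ben23,CMZ22}, and the boxes play the role of balls for the norm of Avila--Gou\"ezel--Yoccoz \cite{AGY06}.

\subsection{Organization}
In \textsection\ref{sec:area} we study the renormalized area and construct split metrics. In \textsection\ref{sec:bdry} we describe the periods and the functions $A$ and $\rho$ near the boundary. In \textsection\ref{sec:CW} we show that the complex-valued ``metric'' $A+\ii\eps\rho$ computes the self-intersection number of $\zeta$. In \textsection\ref{sec:osc} we compare its Chern--Weil form with the integrand of \eqref{eq:vol:eps}. The two theorems are proved in \textsection\ref{sec:proofs}.

\section{The renormalized area}\label{sec:area}
\subsection{Period coordinates}
For $(C,x_1,\dots,x_n,q)\in\Omega$, let $\hat C\to C$ be the canonical $\Z/d$-cover, which may be disconnected. The pullback of $q$ is $\omega^d$ for a meromorphic $1$-form $\omega$, on which $\Z/d$ acts by a faithful character. Let $V\subset H^1(\hat C,\C)$ be the eigenspace of this character, with the Hermitian form
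\[
h(\alpha,\beta):=\frac{\ii}{2d}\int_{\hat C}\alpha\wedge\bar\beta .
\]
Among the preimages of the marked points, let $\hat P$ be the set of poles of $\omega$. The others form a set $\hat Z$, and we call them {\em marked zeros}.

\begin{Lemma}\label{lm:area}
The form $\omega$ has no residues, and its class $[\omega]\in V$ gives local coordinates on $\Omega$. The form $h$ is non-degenerate, and $A(q)=h([\omega],[\omega])$.
\end{Lemma}
\begin{proof}
The stratum is locally modeled on the eigenspace of $H^1(\hat C\setminus\hat P,\hat Z;\C)$ for the character of $\omega$ \cite[\textsection2]{BCGGM2}. In case (I), every point of $\hat P\cup\hat Z$ has a non-trivial stabilizer. Hence the residues of $\omega$ vanish, and a faithful character does not occur in the permutation representations on $\hat P$ and $\hat Z$. The eigenspace is therefore $V$. In case (II), $\hat Z$ is a single point, and the classes without residues form $H^1(C,\C)=V$. Since distinct eigenspaces are $h$-orthogonal, $h$ is non-degenerate on $V$ by Poincar\'e duality.

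Near a pole, write $\omega=df$ with $f=\sum a_jz^j$. The annulus $\{\varrho<|z|<\varrho_0\}$ has area $\pi\sum j|a_j|^2(\varrho_0^{2j}-\varrho^{2j})$. As a function of $\varrho$, its constant term is
\begin{equation}\label{eq:fp}
\frac{\ii}{2}\int_{|z|=\varrho_0}f\,d\bar f=\frac{\ii}{2}\int_{|z|<\varrho_0}d(\chi f)\wedge d(\ol{\chi f}),
\end{equation}
where $\chi$ is a smooth function equal to $0$ near the pole and to $1$ near the circle. Replacing $\omega$ by $d(\chi f)$ near each pole gives a smooth closed form in the class $[\omega]$. The last assertion follows.
\end{proof}

\subsection{Split metrics}
\begin{Lemma}\label{lm:split:exist}
The bundle $\ol\Hc$ carries a split metric.
\end{Lemma}
\begin{proof}
For every stable pair $(g,n)$, we construct a smooth real section $W_{g,n}$ of the density bundle $|\omega_C|^{1-d}$ on the universal curve over $\ol\Mod_{g,n}$ such that:
\begin{itemize}
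\item[$\bullet$] it is $S_n$-invariant, and vanishes near the nodes and the marked points;
\item[$\bullet$] it is positive somewhere on each component of each fiber;
\item[$\bullet$] on a normalized component of genus $g'$ with $n'$ special points, it equals $W_{g',n'}$.
\end{itemize}
Then $\|q\|^2:=\int_C|q|^2W_{g,n}^2$ is a split metric.

We argue by induction on $3g-3+n$. The third condition prescribes $W_{g,n}$ over the boundary. By induction, these values are smooth over each local branch of the boundary, agree over the intersections of branches, and vanish near the special points. Such data on a normal crossing divisor extend smoothly: locally by inclusion--exclusion over the coordinate projections, and globally by a partition of unity. Average an extension over $S_n$. The second condition then holds near the boundary by continuity. To obtain it everywhere, add a large multiple of a suitable non-negative invariant section, supported over a compact subset of $\Mod_{g,n}$ and away from the marked points.
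\end{proof}

\subsection{Integration along the lines}
Over a small open subset of $\Pb\Omega$, choose a holomorphic family of roots $\omega_0$, and write $\omega=\lambda\omega_0$ with $\lambda\in\C^*$. Both $A$ and $\rho$ are then $|\lambda|^2$ times a function on the base.

\begin{Lemma}\label{lm:fiber}
Let $\Psi=|\lambda|^2\psi$ and $\Psi'=|\lambda|^2\psi'$, where $\psi,\psi'$ are smooth complex-valued functions on the base and $\mathrm{Re}\,\psi>0$. Then, on $\{\psi'\neq0\}$,
\[
\int_{\lambda\in\C^*}e^{-\Psi}(\ddc\Psi')^m=m!\,\Bigl(\frac{\psi'}{\psi}\Bigr)^m(\ddc\log\psi')^{m-1}.
\]
In particular, the right-hand side extends smoothly across $\{\psi'=0\}$.
\end{Lemma}
\begin{proof}
We have $\ddc\Psi'=\Psi'\cdot\bigl(\ddc\log\psi'+\frac{\ii}{2\pi}\partial\log\Psi'\wedge\bar\partial\log\Psi'\bigr)$. Since the base has dimension $m-1$,
\[
(\ddc\Psi')^m=m\,(\psi')^m|\lambda|^{2m-2}\,\frac{\ii}{2\pi}d\lambda\wedge d\bar\lambda\wedge(\ddc\log\psi')^{m-1}.
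\]
It remains to use $\int_0^\infty x^{m-1}e^{-\psi x}dx=(m-1)!\,\psi^{-m}$.
\end{proof}

By Lemma~\ref{lm:area}, $(\ddc A)^m$ is a non-zero constant multiple of the Lebesgue measure on $V$. Taking $\Psi'=A$ and $\Psi=\rho$, we see that $(A/\rho)^md\vol$ is smooth and nowhere zero. So $d\vol$ has a pole of order exactly $m$ along $\{A=0\}$.

\subsection{Example}
Remove a parallelogram from the plane and glue its opposite sides by translations. The result lies in $\Omega=\Omega^1\Mod_{1,2}(2,-2)$, and $A$ is minus the area of the parallelogram. If the parallelogram is flattened to a segment, the surface stays in $\Omega$, and now $A=0$. Thus $\int_{\Pb\Omega} d\vol$ diverges, whereas Theorem~\ref{th:values}~(b) gives $\vol_\ren(\Pb\Omega)=\pi^2/16$.

\section{Periods near the boundary}\label{sec:bdry}
\subsection{The multi-scale compactification}\label{subsec:multi}
The space $\Pb\Omega$ is the complement of a normal crossing divisor in a compact complex orbifold $\ol P$, the space of projectivized multi-scale differentials. For $d=1$, see \cite{BCGGM3}, and \cite[\textsection4.1]{CMZ22} for residue conditions. For $d\geq2$, see \cite[Th.~1.1, Prop.~1.2, \textsection\textsection2--3]{CMZ24}. We will use the following description of its charts, which comes from the plumbing construction in these papers.

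Every point of $\ol P$ is the origin of an orbifold chart $U$ with coordinates
\[
t=(t_1,\dots,t_L),\qquad s=(s_1,\dots,s_r),\qquad w\in\C^{m-1-L-r}.
\]
The boundary consists of the {\em vertical} divisors $\{t_l=0\}$ and the {\em horizontal} divisors $\{s_a=0\}$, and this distinction does not depend on the chart. Let $U^*$ be their complement. Over $U$ there is a family of stable curves $\hat C$ with a $\Z/d$-action and a differential $\omega_0$, which over $U^*$ are the canonical covers. Each component of the central fiber has a {\em level} $i\in\{0,\dots,L\}$, where level $0$ is the top one. There are positive integers $\ell_1,\dots,\ell_L$ such that the monomials
\[
\tau_0:=1,\qquad\tau_i:=t_1^{\ell_1}\cdots t_i^{\ell_i}
\]
satisfy the following.
\begin{itemize}
\item[(M1)] Near the components of level $i$ and away from the nodes, $\omega_0/\tau_i$ is a holomorphic family of differentials, with zeros and poles of the prescribed orders at the marked points only. Denote by $\eta_i$ its restriction over $\{t=s=0\}$.
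\item[(M2)] The vector of relative periods of $\eta_i$ is non-zero and lies in a fixed linear space of dimension $m_i$, where $m_0+\dots+m_L=m-r$. The projectivizations of these $L+1$ vectors form a system of coordinates on $\{t=s=0\}$.
\item[(M3)] Near a node joining levels $i\leq j$, the family is given by $uv=\varphi$, where $u$ is a coordinate on level $i$. If $i<j$, then $\varphi$ is a monomial with $\varphi^e=\tau_j/\tau_i$ for some $e\geq1$, and $\omega_0=(\tau_iu^e+\tau_jR)\,du/u$. If $i=j$, then $\varphi$ is one of the $s_a$, and $\omega_0=\tau_iR\,du/u$. Here $R$ is holomorphic on $U$, and nowhere zero in the second case. Every $s_a$ occurs.
\end{itemize}
The $d$-differential defined by $\omega_0^d$ is a nowhere vanishing section of the pullback of $\ol\Hc$, and generates the pullback of $\Oc(-1)$. Writing again $\omega=\lambda\omega_0$, we get
\begin{equation}\label{eq:rho}
\rho=|\lambda|^2\rho_0,\qquad\text{with $\rho_0$ smooth and positive on $U$}.
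\end{equation}

\subsection{Expansions of the periods and of the area}
\begin{Proposition}\label{prop:expand}
There are periods $F_1,\dots,F_m$ of $\omega$, and levels $i(1),\dots,i(m)$, such that
\begin{equation}\label{eq:F}
F_a=\lambda\tau_{i(a)}\Bigl(R_a\log s_a+G_a+\sum_{l=1}^LG_{al}\,t_l\log t_l\Bigr),
\end{equation}
where the term $R_a\log s_a$ is present only for $a\leq r$. The functions $R_a,G_a,G_{al}$ are holomorphic on $U$, and $R_a$ is nowhere zero. On $\{t=s=0\}$, the $G_a$ with $a>r$ and $i(a)=i$ are linear coordinates of the period vector of $\eta_i$. Moreover,
\begin{equation}\label{eq:A}
A=|\lambda|^2\Bigl(A_0+\sum_{l=1}^LA_l\,|t_l|^2\log|t_l|-\sum_{a=1}^rB_a\,|\tau_{i(a)}|^2\log|s_a|\Bigr),
\end{equation}
where $A_0,A_l,B_a$ are smooth on $U$ and $B_a>0$.
\end{Proposition}
\begin{proof}
By stability, every component of level $i$ has a special point at which $\eta_i$ has no pole. This point is either a marked zero or a node leading to a strictly lower level. Hence from any component one can descend to a marked zero.

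For each $i$, choose $m_i$ relative cycles on level $i$ whose periods are coordinates on the linear space in (M2). Whenever such a cycle ends at a node, prolong it by a path descending to a marked zero. This gives the cycles of index $a>r$. For $a\leq r$, take a path crossing once a node with parameter $s_a$, let $i(a)$ be the level of this node, and prolong both ends in the same way. Transport these cycles to the smooth fibers, and let $F_a$ be their periods.

By (M1), a piece of the $a$-th cycle that lies on level $j\geq i(a)$, away from the nodes, contributes $\lambda\tau_j$ times a holomorphic function. By (M3), a node from level $j$ to level $j'\geq j$ contributes a term of the same form, plus $\pm\lambda\tau_{j'}R\log\varphi$. If $j'>j$, every $t_l$ that divides $\varphi$ also divides $\tau_{j'}/\tau_{i(a)}$. This proves \eqref{eq:F}.

We decompose the area in the same way. By (M1) and \eqref{eq:fp}, the complement of the plumbing annuli contributes $|\lambda|^2$ times a smooth function. By (M3), an annulus from level $i$ to level $j$ contributes a term of the same form, plus $-\frac{2\pi}{d}|\lambda\tau_jR|^2\log|\varphi|$. This proves \eqref{eq:A}.
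\end{proof}

Set $Y_a:=-\log|s_a|$ and $Y:=1+Y_1+\dots+Y_r$. We may assume that $|t_l|<1$ and $Y_a\geq1$ on $U$. By \eqref{eq:rho}, \eqref{eq:A} and the compactness of $\ol P$, the function $A/\rho$ is bounded below on $\Pb\Omega$. Fix $0<c_0\leq1$ such that
\[
\sigma:=\rho+c_0A\geq\rho/2 .
\]
Near the origin of each chart we then have
\begin{equation}\label{eq:sigma}
\sigma\asymp\rho+|A|\asymp|\lambda|^2\Bigl(1+\sum_{a=1}^r|\tau_{i(a)}|^2Y_a\Bigr).
\end{equation}

\subsection{Boxes}\label{subsec:boxes}
On the universal cover of $\C^*\times U^*$ we use the coordinates $y_0=\log\lambda$, $y_l=\log t_l$, $z_a=\log s_a$, and $w$. Let $p$ be a point at which the imaginary parts of all the $y_l$ and $z_a$ lie in $[-\pi,\pi]$. Define coordinates $\xi$ centered at $p$ by
\[
\xi_l:=y_l-y_l(p)\quad(0\leq l\leq L),\qquad\xi'_a:=\frac{z_a-z_a(p)}{Y_a(p)}\quad(1\leq a\leq r),\qquad\xi'':=w-w(p).
\]
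The {\em box} at $p$ is $\mathcal{B}_p:=\{|\xi|<r_0\}$, where $r_0<1/2$ is a small constant. On $\mathcal{B}_p$ we rescale the periods by constants:
\[
f_a:=\frac{F_a}{\Lambda_a},\qquad\Lambda_a:=\begin{cases}(\lambda\tau_{i(a)}Y_a)(p)&\text{if }a\leq r,\\ (\lambda\tau_{i(a)})(p)&\text{if }a>r.\end{cases}
\]
The quantities $|\lambda|,|t_l|,Y_a$, and therefore $\sigma$, vary by a bounded factor on a box. In estimates we evaluate them at $p$. Implied constants never depend on $p$.

\begin{Lemma}\label{lm:box}
There are $r_0>0$ and a neighborhood $U'$ of the origin such that, for all $p$ over $U'$:
\begin{itemize}
\item[(a)] The map $\xi\mapsto f=(f_1,\dots,f_m)$ is a biholomorphism from $\mathcal{B}_p$ onto its image. This map, its inverse, and their derivatives of any given order are uniformly bounded.
\item[(b)] Every derivative of $\rho$ is $O(|\lambda|^2)$, and every derivative of $A$ is $O(\sigma)$, in either system of coordinates.
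\end{itemize}
\end{Lemma}
\begin{proof}
Put $E_i:=\exp(\xi_0+\ell_1\xi_1+\dots+\ell_i\xi_i)$. As $(t,s,w)(p)\to0$, formula \eqref{eq:F} shows that $f_a$ converges, uniformly on a fixed ball, to
\[
E_{i(a)}\,R_a(0,0,\xi'')\,(\xi'_a-1)\quad\text{if }a\leq r,\qquad\qquad E_{i(a)}\,G_a(0,0,\xi'')\quad\text{if }a>r.
\]
This limit map is locally invertible at $0$. Indeed, by (M2) the coordinates with $a>r$ determine first $\xi''$ and then $\xi_0,\dots,\xi_L$, and the remaining ones determine $\xi'$. Now (a) follows from Cauchy's estimates and the inverse function theorem.

On $\mathcal{B}_p$ we have $|s_a|\leq e^{-Y_a(p)/2}$. Hence the $\xi$-derivatives of $t$, $s$, $w$, and of any smooth function on $U$, are bounded. So (b) follows from \eqref{eq:rho}, \eqref{eq:A} and \eqref{eq:sigma}.
\end{proof}

By (a), the linear functions $F_a$ form a system of coordinates on $V$. Therefore $A=\sum h_{ab}F_a\bar F_b$ for a {\em constant invertible} Hermitian matrix $(h_{ab})$. On $\mathcal{B}_p$ this reads
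\begin{equation}\label{eq:Q}
A=\sum_{a,b}Q_{ab}f_a\bar f_b,\qquad Q_{ab}:=h_{ab}\Lambda_a\bar\Lambda_b .
\end{equation}
The next lemma says that $\rho$ hardly depends on the small periods. It is the only place where we use that the metric is split. Put $\delta_0:=1/(2+2\ell_1+\dots+2\ell_L)$.

\begin{Lemma}\label{lm:split}
After shrinking $U'$, the functions $\partial\rho/\partial f_a$ and $\partial\rho/\partial\bar f_a$, and their derivatives of any given order, are $O(|\lambda|^2|\tau_{i(a)}|^{\delta_0})$ on $\mathcal{B}_p$.
\end{Lemma}
\begin{proof}
For $i(a)=0$ this is Lemma~\ref{lm:box}~(b). Otherwise, it suffices to prove the bound $O(|\lambda|^2|t_l|^{1/2})$ for each $l$ with $1\leq l\leq i(a)$. Fix such an $l$. Let $\rho'$ be the function obtained from $\rho$ by setting $t_l=0$. For $i(b)<l$, define $f'_b$ from $f_b$ in the same way, with the convention $0\log0=0$. For $i(b)\geq l$, put $f'_b:=f_b$.

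By \eqref{eq:rho} and \eqref{eq:F}, we have $\rho-\rho'=O(|\lambda|^2|t_l|)$ and $f-f'=O(|t_l|^{1/2})$, and likewise for all their $\xi$-derivatives. Thus $f'$ is also a system of coordinates with uniform bounds. The vector fields $\partial/\partial f_a$ and $\partial/\partial f'_a$ differ by $O(|t_l|^{1/2})$, as do their derivatives. So it is enough to show that $\rho'$ is locally a function of the $f'_b$ with $i(b)<l$ alone.

Consider a point where $t_l=0$ and the other boundary coordinates are non-zero. Let $\hat C^\top$ be the union of the components on which $\omega$ is not identically zero. It is a smooth curve, and we mark on it the nodes of $\hat C$. A relative cycle on $\hat C^\top$ can be prolonged to a relative cycle on the nearby smooth fibers, as in Proposition~\ref{prop:expand}. Its period there is a linear combination of the $F_b$ with constant coefficients. As $t_l\to0$ radially, this period tends to the period on $\hat C^\top$, while $F_b\to0$ for $i(b)\geq l$.

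Hence, along a path in $\{t_l=0\}$ on which the $f'_b$ with $i(b)<l$ are constant, all the periods of $(\hat C^\top,\omega)$ are constant. Since periods are local coordinates on strata, the pointed differential $(\hat C^\top,\omega)$ is itself constant. Only components on which $q$ vanishes can move along the path. As the metric is split, $\rho'$ is constant along it.
\end{proof}

\section{A Chern--Weil formula}\label{sec:CW}
The function $A+\ii\eps\rho$ takes its values in the upper half-plane. We may therefore define smooth forms on $\Pb\Omega$ by
\[
\Phi_\eps:=\bigl(\ddc\log(A+\ii\eps\rho)\bigr)^{m-1},\qquad\Phi'_\eps:=\Bigl(\frac{A}{A+\ii\eps\rho}\Bigr)^m\bigl(\ddc\log|A|\bigr)^{m-1}.
\]
The second one is, up to the factor $\pi^m/m!$, the integrand of \eqref{eq:vol:eps}. In this section we integrate the first.

\begin{Proposition}\label{prop:CW}
For every $\eps>0$ the form $\Phi_\eps$ is absolutely integrable, and
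\[
\int_{\Pb\Omega}\Phi_\eps=\Bigl(\frac{-1}{d}\Bigr)^{m-1}\int_{\Pb\ol\Omega}\zeta^{m-1}.
\]
\end{Proposition}
\begin{proof}
In this proof constants may depend on $\eps$. The form $\varpi:=\ddc\log\rho$ is the restriction of a smooth form on $\Pb\ol\Hc$ representing $-\zeta/d$. So the right-hand side equals $\int_{\Pb\Omega}\varpi^{m-1}$. Put $\alpha:=A/\rho$ and $\beta:=\log(\alpha+\ii\eps)$. Then $\Phi_\eps-\varpi^{m-1}=\mathrm{d}\Theta$, where
\[
\Theta:=\mathrm{d}^c\beta\wedge\sum_{j=0}^{m-2}(\varpi+\ddc\beta)^j\wedge\varpi^{m-2-j}.
\]
The local metrics $\sum|dy_l|^2+\sum|dz_a|^2/Y_a^2+|dw|^2$ are mutually bounded on compact subsets of the overlaps of the charts of $\ol P$. Patching them gives a complete metric on $\Pb\Omega$. We claim that $\Theta$ and $\Phi_\eps$ are integrable for this metric. Granting the claim, choose compactly supported cut-off functions that tend to $1$ and whose gradients tend to $0$ uniformly. Stokes' formula then gives $\int\mathrm{d}\Theta=0$, as in \cite{Gaf54}, and the proposition follows.

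To prove the claim we work in the coordinates $\xi$, omitting $\xi_0$. By Lemma~\ref{lm:box} and \eqref{eq:sigma}, the derivatives of $\alpha$ are $O(\sigma/\rho)=O(|\alpha+\ii\eps|)$. Hence the first and second derivatives of $\beta$ are bounded, as are those of $\log\rho_0$. By \eqref{eq:rho} and \eqref{eq:A}, any of these derivatives that involves $\xi_l$ or $\bar\xi_l$, with $l\geq1$, is moreover $O(|t_l|Y)$.

Every monomial in a form of top degree, or of degree one less, contains $d\xi_l$ or $d\bar\xi_l$ for each $l$. So the coefficients of $\Theta$ and $\Phi_\eps$ are
\[
O\bigl(\min(1,|t_1|Y,\dots,|t_L|Y)\bigr)=O\bigl(|\tau_L|^{\delta_0}Y^{1/2}\bigr).
\]
This function is integrable against $\prod d\log|t_l|\cdot\prod dY_a/Y_a^2$, which proves the claim.
\end{proof}

\section{The oscillatory estimate}\label{sec:osc}
This section is devoted to the following comparison.

\begin{Proposition}\label{prop:osc}
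For $0<\eps\leq1$ the form $\Phi'_\eps$ is absolutely integrable. There is $\delta>0$ such that
\[
\int_{\Pb\Omega}(\Phi_\eps-\Phi'_\eps)=O(\eps^\delta).
\]
\end{Proposition}

We start with a stationary phase bound that is uniform in the phase.

\begin{Lemma}\label{lm:phase}
Let $Q$ be a Hermitian $m\times m$ matrix, and let $\Delta$ be any minor of $Q$, the empty minor being $1$. For every smooth function $\gamma$ supported in a fixed ball of $\C^m$,
\[
\Bigl|\Delta\cdot\int_{\C^m}e^{\ii\sum Q_{ab}f_a\bar f_b}\,\gamma(f)\,df\Bigr|\leq C\,\|\gamma\|_{C^{2m+1}},
\]
where $df$ is the Lebesgue measure, and $C$ depends only on $m$ and the ball.
\end{Lemma}
\begin{proof}
Let $q_1,\dots,q_m$ be the eigenvalues of $Q$. A minor of size $j$ is an entry of $\Lambda^jQ$, so $|\Delta|\leq\prod\max(1,|q_a|)$. Diagonalize $Q$ by a unitary change of variables, and freeze the variables with $|q_a|\leq1$. The Fourier transform of $e^{\ii q|z|^2}$ on $\C$ has constant modulus $\pi/|q|$. By Parseval's formula, the integral over the other variables is at most a constant times $\prod_{|q_a|>1}|q_a|^{-1}$ times the $L^1$-norm of the partial Fourier transform of $\gamma$. This norm is $O(\|\gamma\|_{C^{2m+1}})$. The frozen variables range over a bounded set, so the lemma follows.
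\end{proof}

\subsection*{Proof of Proposition~\ref{prop:osc}}
\begin{proof}
By a partition of unity on $\ol P$, it suffices to treat $\chi\Phi'_\eps$ and $\chi\cdot(\Phi_\eps-\Phi'_\eps)$, where $\chi$ is a smooth function supported very close to the origin of a chart $U$. Below, $C$ and $c$ are positive constants independent of $p$ and $\eps$.

\smallskip
\noindent{\em Step 1: passing to the cone.} Set $\vartheta:=(1-\ii c_0\eps)^{-1}$ and
\begin{equation}\label{eq:Psi}
\Psi:=\vartheta\cdot(\eps\rho-\ii A)=\vartheta\eps\sigma-\ii A .
\end{equation}
We have $|\vartheta|\leq1$ and $\mathrm{Re}\,\vartheta\geq1/2$, so $\mathrm{Re}\,\Psi\geq\eps\sigma/2$. Lemma~\ref{lm:fiber} gives
\[
m!\,\Phi_\eps=\int_\lambda e^{-\Psi}(\ddc\Psi)^m,\qquad m!\,\Phi'_\eps=\int_\lambda e^{-\Psi}(-\ii\vartheta\,\ddc A)^m .
\]
On a box, put $P_{ab}:=\partial^2\rho/\partial f_a\partial\bar f_b$. The complex Hessian of $\Psi$ is $\vartheta(\eps P-\ii Q)$. Expanding its determinant, we write $e^{-\Psi}(\ddc\Psi)^m$ as a linear combination, with bounded constant coefficients, of the densities
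\begin{equation}\label{eq:terms}
e^{-\Psi}\,\det Q_{I^cJ^c}\,\det(\eps P_{IJ})\,df,\qquad I,J\subset\{1,\dots,m\},\quad|I|=|J|.
\end{equation}
The term $I=J=\varnothing$ is exactly $e^{-\Psi}(-\ii\vartheta\,\ddc A)^m$.

\smallskip
\noindent{\em Step 2: absolute convergence.} Put $\theta:=|\tau_L|^{\delta_0}Y$, and fix an index $a_*>r$ with $i(a_*)=L$. By Lemma~\ref{lm:box}~(b), all the entries of $P$ and $Q$ are $O(\sigma)$. By Lemma~\ref{lm:split} and \eqref{eq:Q},
\begin{equation}\label{eq:row}
P_{a_*b}=O(|\lambda|^2\theta),\qquad Q_{a_*b}=O(|\lambda|^2\theta)\qquad\text{for all }b .
\end{equation}
The row $a_*$ occurs in one of the two determinants in \eqref{eq:terms}. Hence each of these densities is bounded by $Ce^{-c\eps\sigma}\sigma^m\min(1,\theta)\leq Ce^{-c\eps\sigma}\sigma^m\theta^{1/2}$ with respect to the measure
\[
dp:=dy\,dw\,\prod_a\frac{dz_a}{Y_a^2},
\]
where $dy,dw,dz_a$ denote Lebesgue measures. This bound is integrable on $\C^*\times U^*$ over the support of $\chi$. Indeed, $\int e^{-c\eps\sigma}\sigma^m\,d\log|\lambda|$ is finite and independent of $(t,s,w)$, and $\theta^{1/2}$ is integrable in the remaining variables. In particular, $\chi\Phi'_\eps$ is absolutely integrable, and Fubini's theorem applies below.

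\smallskip
\noindent{\em Step 3: localization to boxes.} Write $\xi_p$ for the coordinates centered at $p$. Let $\phi\geq0$ be a smooth function supported in a very small ball about $0\in\C^m$. The translations in $y$ and $w$, together with the real dilations and imaginary translations in each $z_a$, act transitively on $\{\mathrm{Re}\,z_a<0 \text{ for all } a\}$. They preserve $dp$ and the function $(p,p')\mapsto\xi_p(p')$. Hence $\int\phi(\xi_p(p'))\,dp$ does not depend on $p'$, and we normalize it to be $1$.

Insert this identity into the integrals of Step~1, and use the periodicity in the imaginary parts of $y$ and $z$. We obtain
\begin{equation}\label{eq:local}
\Bigl|\int\chi\cdot(\Phi_\eps-\Phi'_\eps)\Bigr|\leq C\sum_{|I|=|J|\geq1}\int|K_{IJ}(p)|\,dp,
\end{equation}
where $p$ ranges over the points considered in \textsection\ref{subsec:boxes} and, by \eqref{eq:Psi},
\[
K_{IJ}(p):=\det Q_{I^cJ^c}\int_{\mathcal{B}_p}e^{\ii A}\,\gamma\,df,\qquad\gamma:=\phi(\xi_p)\,\chi\,e^{-\vartheta\eps\sigma}\det(\eps P_{IJ}).
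\]
If the supports of $\phi$ and $\chi$ are small enough, only points $p$ over $U'$ contribute.

\smallskip
\noindent{\em Step 4: three bounds on a box.} Fix $I$ and $J$, and set
\[
j:=|I|\geq1,\qquad\nu:=\eps|\lambda|^2,\qquad\mu:=\min_{a\in I\cup J}|\tau_{i(a)}| .
\]
By Lemma~\ref{lm:box}, the $C^{2m+1}$-norm of $e^{-\vartheta\eps\sigma}$ is at most $Ce^{-c\nu}$. The entries of $\eps P_{IJ}$ are $O(\nu)$ in this norm. By Lemma~\ref{lm:split}, those of one row or one column are $O(\nu\mu^{\delta_0})$. Therefore
\[
\|\gamma\|_{C^{2m+1}}\leq C\,\nu^je^{-c\nu}\mu^{\delta_0}.
\]
The phase $A$ is the quadratic form \eqref{eq:Q}, so we can apply Lemma~\ref{lm:phase}. We do so in three ways.

First, taking $\Delta=\det Q_{I^cJ^c}$ gives
\begin{equation}\label{eq:b1}
|K_{IJ}|\leq C\,\nu^je^{-c\nu}\mu^{\delta_0}.
\end{equation}

Second, $(h_{ab})$ is a fixed invertible matrix, so \eqref{eq:Q} implies
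\[
|\det Q_{I^cJ^c}|\leq\frac{C\,|\det Q|}{\prod_{a\in I}|\Lambda_a|\prod_{b\in J}|\Lambda_b|}\leq\frac{C\,|\det Q|}{(|\lambda|\mu)^{2j}} .
\]
Taking $\Delta=\det Q$ then gives $|K_{IJ}|\leq C(\eps/\mu^2)^j$. We use this bound when $\mu\geq\eps^{1/4}$, and \eqref{eq:b1} when $\mu<\eps^{1/4}$. In both cases
\begin{equation}\label{eq:b2}
|K_{IJ}|\leq C\,\eps^{\delta_0/4}.
\end{equation}

Third, we claim that
\begin{equation}\label{eq:b3}
|K_{IJ}|\leq C\,\theta/\eps .
\end{equation}
If $a_*\in I$, then $\mu=|\tau_L|$, and this follows from \eqref{eq:b1}. If $a_*\notin I$, expand $\det Q_{I^cJ^c}$ along the row $a_*$. By \eqref{eq:row}, the entries of this row are $O(\nu\theta/\eps)$. The cofactors are minors of $Q$, so Lemma~\ref{lm:phase} proves the claim.

\smallskip
\noindent{\em Step 5: conclusion.} Put $\delta:=\delta_0/16$. The geometric mean of \eqref{eq:b1}, \eqref{eq:b2}, \eqref{eq:b3}, with respective weights $\frac12-\delta$, $\frac12$, $\delta$, yields
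\[
|K_{IJ}|\leq C\,\eps^{\delta}\,\bigl(\nu^je^{-c\nu}\bigr)^{\frac12-\delta}\,\theta^{\delta}.
\]
Since $j\geq1$, the integral of $(\nu^je^{-c\nu})^{\frac12-\delta}$ against $d\log|\lambda|$ is finite, and it is independent of $\eps$. The factor $\theta^\delta$ is integrable against $\prod d\log|t_l|\cdot\prod dY_a/Y_a^2$. So the right-hand side of \eqref{eq:local} is $O(\eps^\delta)$. Taking the smallest $\delta$ among the finitely many charts completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Theorem~\ref{th:values}}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}
By definition, $\vol_\eps(\Pb\Omega)=\frac{\pi^m}{m!}\int\Phi'_\eps$. So (i) and (ii) follow from Propositions~\ref{prop:CW} and~\ref{prop:osc}.

In the situation of (iii), we have $|A|\geq c|\lambda|^2$ near the origin of every chart. If all $k_i>-d$, this holds because $A$ is a true area, and the level $0$ already contributes at least $c|\lambda|^2$. If $h$ is definite, it holds because $|A|\geq c|F_a|^2$, and by (M2) there is an index $a>r$ of level $0$ with $G_a(0)\neq0$. Hence $|A|\geq c\rho$ on $\Pb\Omega$. The factor $A/(A+\ii\eps\rho)$ then has modulus bounded below, so $d\vol$ is absolutely integrable by (i). This factor also tends to $1$ uniformly as $\eps\to0$, which proves (iii).
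\end{proof}

\subsection{Proof of Theorem~\ref{th:values}}
\begin{proof}
Let $\mathbb{L}_n$ be the cotangent line bundle at $x_n$, and $\psi_n:=c_1(\mathbb{L}_n)$. In a local coordinate $z$ at $x_n$, taking the coefficient of $z^{k_n}(dz)^d$ defines a morphism $\Oc(-1)\to\mathbb{L}_n^{\otimes(k_n+d)}$ over $\ol P$. By (M1), it is an isomorphism wherever $x_n$ lies on a component of level $0$. We check that in both cases $x_n$ always does, so that
\begin{equation}\label{eq:zeta:psi}
\zeta=(k_n+d)\,\psi_n\quad\text{on }\ol P .
\end{equation}

(a) Put $x_n=\infty$ and $q=\prod_{i<n}(z-x_i)^{k_i}(dz)^d$, where we normalize $\sum_{i<n} x_i=0$ and $\sum_{i<n}|x_i|^2=1$. In a degenerating family, the $z$-line converges to the component containing $x_n$, and $q$ has a non-zero limit on it. Any other component arises by rescaling a cluster $\{x_i,\ i\in S\}$ of diameter $\varrho\to0$. On it, $q$ is $O(\varrho^{\,d+\sum_{i\in S}k_i})$, and so tends to $0$. Thus \eqref{eq:zeta:psi} holds. We have $k_n+d=-(k+d)$ and $\int_{\ol\Mod_{0,n}}\psi_n^{n-3}=1$, so the formula follows from \eqref{eq:main}.

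(b) Here $\Pb\Omega\subset\Mod_{1,2}$ is the locus where $x_1-x_2$ is a non-zero $k$-torsion point. It has degree $k^2-1$ over $\Mod_{1,1}$. The $k$-torsion in the smooth locus of the universal curve is \'etale over $\ol\Mod_{1,1}$, so $x_1$ and $x_2$ never collide in the closure of $\Pb\Omega$. Consequently $\psi_2$ is pulled back from $\ol\Mod_{1,1}$, and has degree $(k^2-1)/24$.

For the same reason, a reducible curve in the closure consists of two rational components meeting twice, with one marked point on each. Suppose that the component of $x_2$ is not of level $0$. Then $q$ is non-zero on the component of $x_1$, and has order greater than $-d$ at both nodes. Its divisor on that component has degree greater than $k-2d$, whereas this degree must be $-2d$. So \eqref{eq:zeta:psi} holds, and \eqref{eq:main} gives
\[
\vol_\ren(\Pb\Omega)=\frac{\pi^2}{2}\cdot\frac{k-d}{d}\cdot\frac{k^2-1}{24}. \qedhere
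\]
\end{proof}

\end{document}
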